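\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\downset}[1]{\langle #1 \rangle_\downarrow}

\begin{document}

\title{Gorenstein braid cones and counting components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hallam and Machacek characterized the posets $P$ with a maximum element whose braid cone defines a Gorenstein toric variety $U_P$. Their characterization places two conditions on each member of a sequence of quotients of $P$. We give a short proof of it. We first show that $U_P$ is Gorenstein exactly when the sets $\{y \mid y<x\}$, for $x\in P$, have $|P|-1$ connected components in total. The characterization then follows by comparing this count for $P$ and for its quotient. The count also decides the Gorenstein property in cubic time. A separate argument proves the conjecture of Hallam and Machacek that every $\mathbb{Q}$-Gorenstein $U_P$ is Gorenstein.
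\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The order-preserving functions on a poset $P$, taken modulo constants, form a convex cone known as a \emph{braid cone}. This cone defines an affine toric variety $U_P$, and one would like to read the singularities of $U_P$ from the poset. For instance, $U_P$ is smooth exactly when the Hasse diagram of $P$ is a tree~\cite[Corollary 3.10]{PRW}.

Our subject is the main theorem of Hallam and Machacek~\cite[Theorem 5.19]{HM}, which determines when $U_P$ is Gorenstein for a poset with a maximum element. One repeatedly collapses the connected pieces of the bottom two levels of $P$. The variety is Gorenstein if and only if, at every stage, these pieces are trees and a ``tree downset condition'' holds. The proof in~\cite{HM}, which is the only one we know of, follows the M\"obius function through each collapse and compares the connected downsets before and after it. It then uses a rerouting argument on the peaks and valleys of paths to pass from the tree downset condition to a condition on all connected downsets.

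We need none of these steps. We attach an integer $\delta(P)$ to each poset and observe that deleting a maximal element cannot increase it. As a result, the Gorenstein property, which imposes one equation for each ray of the cone, reduces to the single equation $\delta(P)=0$. Written out, with $cc$ denoting the number of connected components, the equation is
\[
\sum_{x\in P} cc(\{y \mid y<x\})=|P|-1 .
\]
The theorem follows on separating the terms that come from the bottom two levels. The only outside result we use is the standard Gorenstein criterion for toric varieties.

Several ingredients come from earlier work. Viewing a linear functional as a labeling of $P$ is the starting point of~\cite{HM}, and the edge count in our Lemma~\ref{lem:identity} is the one in~\cite[Lemma 5.6]{HM}. The role of connected downsets as generators goes back to Boussicault, F\'eray, Lascoux, and Reiner~\cite{BFLR}. The inclusion--exclusion relation in our Lemma~\ref{lem:step} underlies the presentation of the ring of $P$-partitions by F\'eray and Reiner~\cite[Theorem 1.2]{FR}. There are also Gorenstein criteria for posets due to Hibi~\cite{Hibi} and for signed posets due to Matsushita~\cite{Mat}. Those concern the semigroup ring of a cone of monotone functions, whereas the coordinate ring of $U_P$ comes from the dual cone.

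The rest of this section fixes notation. In Section~\ref{sec:defect} we define $\delta(P)$ and show that it detects the Gorenstein property (Theorem~\ref{thm:count}). In Section~\ref{sec:quotient} we deduce the theorem of Hallam and Machacek in a slightly stronger form (Theorem~\ref{thm:main}), and we obtain a cubic-time test (Corollary~\ref{cor:alg}). Section~\ref{sec:general} is not needed for these results. It contains brief proofs of the theorems in~\cite{HM} on crepant resolutions and biconnected components, and it settles the conjecture made there (Theorem~\ref{thm:conj}). We end with a question in Section~\ref{sec:conclusion}.

\subsection{Posets and their braid cones}

All posets are finite, and subsets carry the induced order. We write $cc(P)$ for the number of connected components of the Hasse diagram of $P$, or equivalently of its comparability graph. Thus $cc(\varnothing)=0$. We call $P$ \emph{connected} if $cc(P)=1$, and \emph{acyclic} if its undirected Hasse diagram is a forest. The \emph{length} $\ell(P)$ is one less than the size of a largest chain. Minimum and maximum elements, when they exist, are written $\hat0$ and $\hat1$.

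The downset generated by $S$ is denoted $\downset{S}$. We put $P_{<x}=\{y\in P\mid y<x\}$ and define $P_{\le x}$, $P_{>x}$, and $P_{\ge x}$ in the same way. Note that the components of a downset are again downsets. For a labeling $w$ of $P$ by numbers and $A\subseteq P$, we let $w(A)=\sum_{x\in A}w(x)$.

Let $e_A\in\mathbb{Z}^P$ be the indicator function of $A$, let $e_x=e_{\{x\}}$, and let $N=\mathbb{Z}^P/\mathbb{Z}e_P$. The \emph{braid cone} $\sigma_P\subseteq N_{\mathbb{R}}$ consists of the classes of the functions $f:P\to\mathbb{R}$ with $f(x)\le f(y)$ whenever $x<y$. When we speak of $\sigma_P$ we assume that $P$ is connected and $|P|\ge2$. The cone is then strongly convex, and $U_P$ is its affine toric variety.

\subsection{The toric criterion}

The \emph{ray generators} of a cone are the primitive lattice points on its extreme rays. We use the following standard fact; see~\cite[Sections 4.2, 8.2, and 9.2]{CLS}.

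\begin{proposition}\label{prop:toric}
The affine toric variety of a strongly convex rational polyhedral cone in $N_{\mathbb{R}}$ is Gorenstein (resp.~$\mathbb{Q}$-Gorenstein) if and only if some homomorphism $u:N\to\mathbb{Z}$ (resp.~$u:N\to\mathbb{Q}$) takes the value $1$ on every ray generator.
\end{proposition}

\section{Ray generators, labelings, and the defect}\label{sec:defect}

In this section we reduce the Gorenstein property to one equation. We begin with the ray generators. Their description is known (see~\cite{BFLR} and~\cite[Lemma 2.2]{HM}), and we include a proof for completeness.

\begin{lemma}\label{lem:rays}
Let $P$ be a poset with a $\hat1$. The ray generators of $\sigma_P$ are the vectors $-e_D$, where $D\ne P$ is a connected downset.
\end{lemma}

\begin{proof}
The vectors $-e_x$ with $x\neq\hat1$ form a basis of $N$. So each point of $N_{\mathbb{R}}$ is uniquely represented as $-g$ with $g(\hat1)=0$. The point lies in $\sigma_P$ exactly when $g$ is order-reversing, and then $g\ge0$. Such a $g$ is a nonnegative combination of the indicator functions of the proper downsets $\{x\mid g(x)\ge t\}$ for $t>0$. Splitting these downsets into components, we see that the listed vectors generate $\sigma_P$.

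Now let $D\neq P$ be a connected downset, and suppose $e_D=g+h$ with $g$ and $h$ order-reversing and zero at $\hat1$. Both vanish outside $D$. For $x<y$ in $D$, the inequalities $g(x)\ge g(y)$ and $h(x)\ge h(y)$ add up to an equality, so $g(x)=g(y)$. Since $D$ is connected, $g$ is a multiple of $e_D$. Hence $-e_D$ spans an extreme ray. It is primitive because its coordinates in our basis are $0$ and $1$.
\end{proof}

We are therefore looking for a labeling in which each connected downset has sum $1$. The downset $P_{\le x}$ would have sum $1$ and $P_{<x}$ would have sum $cc(P_{<x})$, which leaves only one candidate.

\begin{definition}
For any poset $P$, connected or not, and $x\in P$, let
\[
w_P(x)=1-cc(P_{<x}).
\]
The \emph{defect} of $P$ is $\delta(P)=cc(P)-w_P(P)$.
\end{definition}

\begin{figure}
\centering
\begin{tikzpicture}
\node[label={[red]left:$+1$}] (a) at (0,0) {$a$};
\node[label={[red]right:$+1$}] (b) at (1.6,0) {$b$};
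\node[label={[red]left:$-1$}] (c) at (0,1.3) {$c$};
\node[label={[red]right:$0$}] (d) at (1.6,1.3) {$d$};
\node[label={[red]left:$0$}] (t) at (0.8,2.6) {$\hat1$};
\draw (a)--(c)--(b)--(d)--(t)--(c);
\node at (0.8,-0.8) {$P$};
\begin{scope}[shift={(5,0)}]
\node[label={[red]left:$+1$}] (a) at (0,0) {$a$};
\node[label={[red]right:$+1$}] (b) at (1.6,0) {$b$};
\node[label={[red]left:$-1$}] (c) at (0,1.3) {$c$};
\node[label={[red]right:$-1$}] (d) at (1.6,1.3) {$d$};
\node[label={[red]left:$0$}] (t) at (0.8,2.6) {$\hat1$};
\draw (d)--(a)--(c)--(b)--(d)--(t)--(c);
\node at (0.8,-0.8) {$Q$};
\end{scope}
\begin{scope}[shift={(10,0)}]
\node[label={[red]left:$+1$}] (a) at (0,0) {$a$};
\node[label={[red]right:$+1$}] (b) at (2,0) {$b$};
\node[label={[red]left:$-1$}] (c) at (0,1.3) {$c$};
\node[label={[red]right:$0$}] (d) at (1,1.3) {$d$};
\node[label={[red]right:$-1$}] (z) at (2,2.3) {$z$};
\node[label={[red]left:$0$}] (t) at (1,3.3) {$\hat1$};
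\draw (z)--(d)--(a)--(c)--(b)--(z)--(t)--(c);
\node at (1,-0.8) {$R$};
\end{scope}
\end{tikzpicture}
\caption{Three posets, with the labelings $w_P$, $w_Q$, and $w_R$ in red.}
\label{fig:examples}
\end{figure}

In Figure~\ref{fig:examples} we have $\delta(P)=0$ and $\delta(Q)=\delta(R)=1$. The label of an element depends only on what lies below it, so every downset $D$ of a poset $P$ satisfies
\[
\delta(D)=cc(D)-w_P(D).
\]
The next lemma is the key observation.

\begin{lemma}\label{lem:mono}
If $D$ is a downset of a poset $P$, then $0\le\delta(D)\le\delta(P)$. In particular, if $\delta(P)=0$, then $w_P(D)=cc(D)$ for every downset $D$.
\end{lemma}

\begin{proof}
Let $x$ be maximal in $P$, and suppose that $j$ components of $P\setminus\{x\}$ meet $P_{<x}$. Each of them contains a component of $P_{<x}$, so $j\le cc(P_{<x})$. Putting $x$ back replaces these $j$ components with one. Therefore
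\[
\delta(P)-\delta(P\setminus\{x\})=(1-j)-w_P(x)=cc(P_{<x})-j\ge0 .
\]
By deleting maximal elements one at a time, we can pass from $P$ to $D$ and then from $D$ to $\varnothing$, which has defect $0$.
\end{proof}

\begin{theorem}\label{thm:count}
Let $P$ be a poset with a $\hat1$. The following are equivalent.
\begin{enumerate}
\item[(a)] $U_P$ is Gorenstein.
\item[(b)] $U_P$ is $\mathbb{Q}$-Gorenstein.
\item[(c)] $\delta(P)=0$, that is, $\sum_{x\in P}cc(P_{<x})=|P|-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A homomorphism $u$ on $N$ is given by freely choosing the values $w(x)=u(-e_x)$ for $x\ne\hat1$. By Proposition~\ref{prop:toric} and Lemma~\ref{lem:rays}, statement (a) (resp.~(b)) says that some integer (resp.~rational) labeling $w$ has $w(D)=1$ for all connected downsets $D\ne P$. Clearly (a) implies (b).

Suppose (b) holds. Summing over components gives $w(D)=cc(D)$ for all downsets $D\neq P$, and we choose $w(\hat1)$ so that this holds for $D=P$ too. Then $w(x)=w(P_{\le x})-w(P_{<x})=w_P(x)$ for every $x$. Hence $w_P(P)=cc(P)$, which is (c).

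If (c) holds, then by Lemma~\ref{lem:mono} the integer labeling $w_P$ gives (a).
\end{proof}

\section{Quotients of posets with a maximum element}\label{sec:quotient}

Throughout this section $P$ has a $\hat1$ and $|P|\geq2$. We recall the definitions needed to state the theorem of Hallam and Machacek, and then compute how the defect changes in a quotient.

\subsection{The tree relation and the tree downset condition}

Let $M_P$ be the set of elements of $P$ that cover no nonminimal element. Equivalently, $M_P$ is the downset of elements of height at most $1$, where the \emph{height} of $x$ is $\ell(P_{\le x})$.

\begin{definition}[\cite{HM}]
The \emph{tree relation} $\sim$ is the equivalence relation whose classes are the components of $M_P$ and the singletons outside $M_P$. In the set of classes $P/{\sim}$, we put $X\le Y$ when some element of $X$ is less than or equal to some element of $Y$. We write $P/{\sim}^k$ for the result of taking this quotient $k$ times, with $P/{\sim}^0=P$.
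\end{definition}

Each component $T$ of $M_P$ is a downset, so no other class lies below it. Thus $P/{\sim}$ is obtained from the poset $P\setminus M_P$ by adding a minimal element for each $T$, placed below those $x$ with $T\cap P_{<x}\ne\varnothing$. These $x$ form an upset, so $P/{\sim}$ is a poset. Its maximum is the class of $\hat1$. A largest chain of $P\setminus M_P$ has $\ell(P)-1$ elements, and it can be lengthened in $P/{\sim}$ by exactly one element. Hence
\begin{equation}\label{eq:length}
\ell(P/{\sim})=\ell(P)-1 .
\end{equation}

\begin{definition}[\cite{HM}]\label{def:tdc}
Suppose $M_P$ is acyclic. Given $S\subseteq P\setminus M_P$ with $1\le|S|\le cc(M_P)$, let $T_1,\dots,T_m$ be the components of $M_P$ that meet $\downset{S}$, and form the downsets
\[
A_j=\downset{S}\cup\bigcup_{i\ne j}T_i \qquad (1\le j\le m).
\]
The \emph{tree downset condition} requires that $cc(A_j\cap M_P)=m$ for all $S$ and $j$ such that $A_j$ is connected.
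\end{definition}

Since $cc(A_j\cap M_P)=m-1+cc(A_j\cap T_j)$, the requirement is simply that $A_j\cap T_j$ be connected whenever $A_j$ is.

\subsection{The characterization}

Consider again the two posets of defect $1$ in Figure~\ref{fig:examples}. For $Q$, the defect comes from the cycle in $M_Q$. For $R$, the poset $M_R$ is a path and $R/{\sim}$ is a chain, but the quotient merges the two components of $R_{<z}$. The next lemma shows that a quotient can lose defect only in these two ways.

\begin{lemma}\label{lem:identity}
Let $P'=P/{\sim}$. Then
\begin{equation}\label{eq:identity}
\delta(P)=\delta(P')+\delta(M_P)+\sum_{x\in P\setminus M_P}\bigl(cc(P_{<x})-cc(P'_{<x})\bigr),
\end{equation}
and every term on the right is nonnegative. Moreover, the following hold.
\begin{enumerate}
\item[(a)] $\delta(M_P)=0$ if and only if $M_P$ is acyclic.
\item[(b)] The term indexed by $x$ is zero if $T\cap P_{<x}$ is empty or connected for each component $T$ of $M_P$.
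\end{enumerate}
\end{lemma}

\begin{proof}
The components of $M_P$ are minimal elements of $P'$, so each has label $1$ there. By the definition of the defect,
\begin{align*}
\delta(P)&=1-w_P(M_P)-w_P(P\setminus M_P),\\
\delta(P')&=1-cc(M_P)-w_{P'}(P\setminus M_P),\\
\delta(M_P)&=cc(M_P)-w_P(M_P).
\end{align*}
Subtracting the last two lines from the first gives~\eqref{eq:identity}. Defects are nonnegative by Lemma~\ref{lem:mono}.

For $x\in M_P$, the set $P_{<x}$ is the antichain of elements covered by $x$. So if the Hasse diagram of $M_P$ has $E$ edges, then $\delta(M_P)=cc(M_P)-|M_P|+E$. This number is zero exactly for forests, which proves (a).

Now let $x\notin M_P$. An element of $T$ that lies below some $y<x$ belongs to $T\cap P_{<x}$. Hence the comparability graph of $P'_{<x}$ is obtained from that of $P_{<x}$ by identifying each nonempty set $T\cap P_{<x}$ to one vertex. This cannot increase the number of components, and it preserves that number if the identified sets are connected. So the term indexed by $x$ is nonnegative and (b) holds.
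\end{proof}

\begin{lemma}\label{lem:step}
We have $\delta(P)=0$ if and only if $\delta(P/{\sim})=0$, $M_P$ is acyclic, and $P$ satisfies the tree downset condition. The same is true if that condition is imposed only for $|S|=1$.
\end{lemma}

\begin{proof}
($\Rightarrow$) By Lemma~\ref{lem:identity}, $\delta(P/{\sim})=0$ and $M_P$ is acyclic. In the notation of Definition~\ref{def:tdc}, suppose $A_j$ is connected. It meets $T_j$, so the downset $A_j\cup T_j$ is connected as well. By Lemma~\ref{lem:mono},
\[
cc(A_j\cap T_j)=w_P(A_j\cap T_j)=w_P(A_j)+w_P(T_j)-w_P(A_j\cup T_j)=1+1-1=1 .
\]

($\Leftarrow$) Let $x\in P\setminus M_P$ and take $S=\{x\}$. Each $A_j$ is connected, being the union of $P_{\le x}$ with connected sets that meet it. By the tree downset condition, each $A_j\cap T_j=T_j\cap P_{<x}$ is connected. So by Lemma~\ref{lem:identity}, every term on the right of~\eqref{eq:identity} is zero.
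\end{proof}

The main theorem now follows. Its first assertion is~\cite[Theorem 5.19]{HM}.

\begin{theorem}\label{thm:main}
Let $P$ be a poset with a $\hat1$. Then $U_P$ is Gorenstein if and only if, for every $k$ with $0\le k\le\ell(P)-1$,
\begin{enumerate}
\item[(1)] $M_{P/{\sim}^k}$ is acyclic, and
\item[(2)] $P/{\sim}^k$ satisfies the tree downset condition.
\end{enumerate}
The equivalence remains true if (2) is imposed only for sets $S$ with one element.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:count}, $U_P$ is Gorenstein if and only if $\delta(P)=0$. By~\eqref{eq:length} we may apply either version of Lemma~\ref{lem:step} a total of $\ell(P)$ times. We find that $\delta(P)=0$ if and only if (1) and (2) hold for $0\le k\le\ell(P)-1$ and $P/{\sim}^{\ell(P)}$ has defect $0$. The last poset has a maximum and has length $0$. So it is a single point, and its defect is $0$.
\end{proof}

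\subsection{The M\"obius function and an algorithm}

The connection with the M\"obius function in~\cite[Theorem 5.5]{HM} can now be stated one element at a time. Let $\widehat P$ be $P$ with a new minimum adjoined. Its M\"obius function is determined on $P$ by the equations $\sum_{y\in P_{\le x}}\mu_{\widehat P}(y)=-1$.

\begin{corollary}
Let $P$ be a poset with a $\hat1$. Then $U_P$ is Gorenstein if and only if $\mu_{\widehat P}(x)=cc(P_{<x})-1$ for all $x\in P$.
\end{corollary}

\begin{proof}
The labeling $-w_P$ satisfies the equations above exactly when $\delta(P_{\le x})=0$ for all $x$. By Lemma~\ref{lem:mono} this is equivalent to $\delta(P)=0$.
\end{proof}

The algorithm in~\cite{HM} has running time $O(kn^{k+3})$, where $n=|P|$ and $k=cc(M_P)$. Theorem~\ref{thm:count} removes the dependence on $k$.

\begin{corollary}\label{cor:alg}
For an $n$-element poset with a $\hat0$ or a $\hat1$, one can decide in $O(n^3)$ time whether its variety is Gorenstein.
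\end{corollary}

\begin{proof}
Reversing the order replaces the braid cone with its negative, so we may assume the poset $P$ has a $\hat1$. Each of the $n$ numbers $cc(P_{<x})$ is found in $O(n^2)$ time by a search of the comparability graph. It remains to compare their sum with $n-1$.
\end{proof}

\section{General posets}\label{sec:general}

In this section $P$ is any connected poset with $n\ge2$ elements. The arguments here do not involve the defect.

\subsection{Crepant resolutions}

The cones $\sigma_L$, for $L$ a linear extension of $P$, are the maximal cones of a smooth fan refining $\sigma_P$. This fan gives a resolution $X_P\to U_P$. The resolution is \emph{crepant} when a single homomorphism $N\to\mathbb{Q}$ takes the value $1$ on the ray generators of all the $\sigma_L$.

\begin{theorem}[{\cite[Theorem 3.3]{HM}}]
The resolution $X_P\to U_P$ is crepant if and only if $P$ has both a $\hat0$ and a $\hat1$.
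\end{theorem}

\begin{proof}
Let $L$ be $x_1<\dots<x_n$. By Lemma~\ref{lem:rays}, the ray generators of $\sigma_L$ are $-e_{\{x_1,\dots,x_i\}}$ for $1\le i<n$. They form a basis of $N$, and the unique homomorphism equal to $1$ on all of them is $f\mapsto f(x_n)-f(x_1)$. So the resolution is crepant exactly when all linear extensions share their first element and share their last element. This happens exactly when $P$ has a $\hat0$ and a $\hat1$.
\end{proof}

\subsection{Biconnected components}

Given $f\in N_{\mathbb{R}}$, label each edge $x\lessdot y$ of the Hasse diagram with $f(y)-f(x)$. This identifies $N_{\mathbb{R}}$ with the edge labelings whose signed sum around each cycle is zero. The points of $N$ are those with integer labels, and the points of $\sigma_P$ are those with nonnegative labels. We regard each biconnected component of the Hasse diagram as the Hasse diagram of a poset.

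\begin{theorem}[{cf.~\cite[Theorem 4.3]{HM}}]\label{thm:bicon}
The variety $U_P$ is ($\mathbb{Q}$-)Gorenstein if and only if $U_B$ is ($\mathbb{Q}$-)Gorenstein for every biconnected component $B$ of $P$.
\end{theorem}

\begin{proof}
The biconnected components partition the edges, and each cycle lies in one of them. Thus $N$ and $\sigma_P$ are the products of the lattices and cones of the components. The ray generators of a product of strongly convex cones are those of its factors, so Proposition~\ref{prop:toric} gives the result.
\end{proof}

\subsection{The $\mathbb{Q}$-Gorenstein conjecture}

We finish by proving~\cite[Conjecture 7.3]{HM}. The subtraction step below is a case of Tutte's conformal decomposition in regular chain groups~\cite{Tutte}.

\begin{theorem}\label{thm:conj}
If $U_P$ is $\mathbb{Q}$-Gorenstein, then it is Gorenstein.
\end{theorem}

\begin{proof}
Modulo constants, an order-preserving function $f$ is a nonnegative combination of the indicator functions of the upsets $\{x\mid f(x)\ge t\}$. Hence each ray generator of $\sigma_P$ is $e_A$ for an upset $A$, and all of its edge labels are $0$ or $1$.

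Let $f\neq0$ be a lattice point of $\sigma_P$. Write $f$ as a positive real combination of some ray generators, and let $v$ be one of them. On every edge where $v$ has label $1$, the label of $f$ is a positive integer. So $f-v$ is a lattice point of $\sigma_P$ with a smaller sum of labels. By induction, $f$ is a sum of ray generators.

It follows that a homomorphism $u:N\to\mathbb{Q}$ equal to $1$ on the ray generators is an integer on every lattice point of $\sigma_P$. It is then an integer on each $e_x=e_{P_{\ge x}}-e_{P_{>x}}$, and so on all of $N$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:count} and~\ref{thm:bicon} decide the Gorenstein property by counting components whenever each biconnected component of $P$ has a $\hat0$ or a $\hat1$. The hypothesis in Theorem~\ref{thm:count} cannot be dropped. For example, deleting $\hat1$ from the poset $Q$ in Figure~\ref{fig:examples} leaves a poset of defect $1$. Its ray generators are $e_c$, $e_d$, $-e_a$, and $-e_b$, and the homomorphism $f\mapsto f(c)+f(d)-f(a)-f(b)$ shows that its variety is Gorenstein. This suggests the following form of~\cite[Question 7.1]{HM}.

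\begin{question}
Is there a nonnegative statistic on all connected posets, as elementary as the defect, which vanishes exactly when $U_P$ is Gorenstein?
\end{question}

\end{document}
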